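\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\M}{\mathcal M}
\newcommand{\Hinf}{\mathcal H^\infty}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathscr F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Analytic balls in fibers over the infinite polydisk]
{A short construction of analytic balls in the fibers over the infinite polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46J15, 46E50, 32A38, 30H05}
\keywords{spectrum, fibers, Gleason parts, bounded holomorphic functions}

\begin{abstract}
Dimant and Singer proved that every fiber of the spectrum of
$\Hinf(B_{c_0})$ contains $2^c$ analytic Gleason isometric copies of
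$B_{\ell_\infty}$, no two in the same Gleason part, and that the analogous
statement holds for the vector-valued spectrum. We give a short proof of both
theorems. In place of Blaschke products we use quotients of sums of Cayley
transforms, which recover the coordinates of the embedded ball exactly. One
formula and one elementary estimate then cover all the fibers, with no case
distinction, and the vector-valued theorem follows by substitution.
\end{abstract}

\maketitle

\section*{Introduction}

In 1961, I.~J.~Schark \cite{Schark} found analytic disks in the fibers of the
spectrum of $\Hinf(\D)$ over the points of the unit circle. Thirty years
later, Aron, Cole and Gamelin \cite{ACG} showed that for the ball of an
infinite dimensional Banach space the fibers over interior points are large as
well. For the infinite polydisk $B_{c_0}$, the search for analytic structure
in the fibers began with Cole, Gamelin and Johnson \cite{CGJ}. It led to the
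theorem of Dimant and Singer \cite{DS}, which places $2^c$ infinite dimensional
balls in each fiber. The purpose of this note is to give a simpler proof of
that theorem, in both its scalar-valued and its vector-valued form. We first
fix the terminology.

We write $B_X$ for the open unit ball of a complex Banach space $X$, and
$\Hinf(B_X)$ for the algebra of bounded holomorphic functions on it. The
\textit{spectrum} $\M_\infty(B_{c_0})$ consists of the nonzero homomorphisms
$\varphi:\Hinf(B_{c_0})\to\C$. Restricting $\varphi$ to $\ell_1=c_0^*$ gives a
point $\pi(\varphi)\in\overline B_{\ell_\infty}$, and $\pi^{-1}(z)$ is the
\textit{fiber} over $z$. The canonical extension $f\mapsto\widetilde f$ of
\cite{AB,DG} is an isometric homomorphism of $\Hinf(B_{c_0})$ into
$\Hinf(B_{\ell_\infty})$. It assigns to each $w\in B_{\ell_\infty}$ the element
$\delta_w\in\pi^{-1}(w)$ given by $\delta_w(f)=\widetilde f(w)$.

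The spectrum carries the \textit{Gleason metric} $\|\varphi-\psi\|$ and the
\textit{pseudo-hyperbolic distance}
$\rho(\varphi,\psi)=\sup\{|\varphi(f)|:\|f\|\le1,\ \psi(f)=0\}$. As in any
uniform algebra \cite[Th.~2.8]{Bear}, they are related by
\begin{equation}\label{metrics}
\|\varphi-\psi\|=\frac{2\rho(\varphi,\psi)}{1+\sqrt{1-\rho(\varphi,\psi)^2}}.
\end{equation}
The \textit{Gleason part} of $\varphi$ is its equivalence class
$\{\psi:\|\varphi-\psi\|<2\}$. A mapping
$\Theta:B_{\ell_\infty}\to\M_\infty(B_{c_0})$ is \textit{analytic} if
$w\mapsto\Theta(w)(f)$ is holomorphic for every $f$. It is a \textit{Gleason
isometry} if $\|\Theta(w)-\Theta(v)\|=\|\delta_w-\delta_v\|$ for all $w,v$.

We regard the $2^c$ points of $\beta(\N)\setminus\N$ as the free ultrafilters
on $\N=\{1,2,\dots\}$, and write $\lim_\eta$ for the limit in $k$ along $\eta$.
Apart from the above, we need only two textbook facts.
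\begin{itemize}
\item \textit{Schwarz's lemma.} If $u\in\Hinf(B_X)$, $\|u\|\le1$ and $u(0)=0$,
then $|u(x)|\le\|x\|$ for all $x\in B_X$.
\item \textit{Montel's theorem.} If $(u_k)$ is bounded in $\Hinf(B_X)$, then
the pointwise limit $\lim_\eta u_k$ belongs to $\Hinf(B_X)$.
\end{itemize}
Both follow from their one-variable versions by restriction to complex lines.
For the second, recall that a bounded function which is holomorphic along every
complex line is holomorphic.

Section~\ref{scalar} treats the scalar-valued theorem and explains which
ingredients come from earlier work. Section~\ref{vector} treats the
vector-valued theorem. Background on holomorphic functions on Banach spaces can
be found in \cite{Mujica}.

\section{Balls in the fibers of the scalar-valued spectrum}\label{scalar}

Cole, Gamelin and Johnson \cite[Th.~6.7]{CGJ} injected $B_{\ell_\infty}$
analytically into the fiber over each point of the open ball of $\ell_\infty$.
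Aron, Falc\'o, Garc\'{\i}a and Maestre \cite{AFGM} did the same for the points
with infinitely many unimodular coordinates, and asked about the rest of the
sphere. Over interior points, Aron, Dimant, Lassalle and Maestre
\cite[Cor.~3.12]{ADLM} found $2^c$ disks in distinct Gleason parts. The
question of \cite{AFGM} was answered in \cite{DS} and, at the same time, by
Choi, Falc\'o, Garc\'{\i}a, Jung and Maestre \cite{CFGJM}. We have not seen the
proof in \cite{CFGJM}; according to \cite{DS}, it produces one Gleason
isometric ball in every fiber by a different construction. The following
statement, with $2^c$ balls, is \cite[Th.~1.1]{DS}.

\begin{theorem}[Dimant--Singer]\label{main}
Let $z\in\overline B_{\ell_\infty}$. There are mappings
\[
\Phi_z^\eta:B_{\ell_\infty}\to\pi^{-1}(z),\qquad \eta\in\beta(\N)\setminus\N,
\]
with the following properties.
\begin{enumerate}
\item Each $\Phi_z^\eta$ is an analytic Gleason isometry.
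\item The image of $\Phi_z^\eta$ is contained in one Gleason part, and distinct
ultrafilters $\eta$ give distinct parts.
\end{enumerate}
\end{theorem}

We keep the general plan of \cite{CGJ,DS}. The homomorphism $\Phi_z^\eta(w)$ is
a limit of evaluations at points formed by a shrunken truncation of $z$
followed by a block of M\"obius images of the coordinates of $w$. Two
ultrafilters are told apart by a set of blocks that belongs to only one of
them. In \cite{DS} the blocks are read by infinite Blaschke products. The
coordinates of $z$ contribute a factor to these products, and controlling it
takes a convergence lemma, a second passage to the limit, and three cases
according to how $z$ approaches the value $1$.

Here we read the blocks by adding Cayley transforms, a device that goes back to
Fatou's construction of peak functions (see \cite[Ch.~6]{Hoffman}). At the
$k$-th point, the block contributes a term of order $2^k$ to the sum, while $z$
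contributes at most $2k$, wherever $z$ lies. What remains is to cancel the
scale $2^k$ by means of a bounded function, and this is the new step: we store
both $w_i$ and $-w_i$ in the block and take a quotient of the two sums.

The result is a sequence of functions that return the coordinates of $w$. The
next lemma says that this is enough for an isometry. Its proof is the usual
application of Schwarz's lemma, as in \cite[Prop.~1.5]{ADLM}.

\begin{lemma}\label{isometry}
Let $\Theta:B_{\ell_\infty}\to\M_\infty(B_{c_0})$ be analytic. Suppose that
there are $G_i\in\Hinf(B_{c_0})$ with $\|G_i\|\le1$ and $\Theta(w)(G_i)=w_i$
for all $w\in B_{\ell_\infty}$ and $i\in\N$. Then $\Theta$ is a Gleason
isometry and its image is contained in one Gleason part.
\end{lemma}

\begin{proof}
Fix $v,w\in B_{\ell_\infty}$ and let $\tau_i(t)=(v_i-t)/(1-\overline{v_i}t)$.
Since $\|v\|<1$, the mapping $\tau(y)=(\tau_i(y_i))_i$ is a holomorphic
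involution of $B_{\ell_\infty}$ with $\tau(0)=v$. If $\|f\|\le1$ and
$\Theta(v)(f)=0$, then Schwarz's lemma for $y\mapsto\Theta(\tau(y))(f)$ gives
$|\Theta(w)(f)|\le\|\tau(w)\|$. The function
$f=(v_i-G_i)(1-\overline{v_i}G_i)^{-1}$ is of this kind, and for it
$\Theta(w)(f)=\tau_i(w_i)$. Hence
\[
\rho(\Theta(w),\Theta(v))=\|\tau(w)\|<1.
\]
The mapping $w\mapsto\delta_w$ also satisfies the hypotheses, with
$G_i(x)=x_i$, so $\rho(\delta_w,\delta_v)$ has the same value. The lemma now
follows from \eqref{metrics}.
\end{proof}

The scale will be cancelled by the following function of two variables.

\begin{remark}\label{quotient}
Let $\C_+$ be the open right half-plane and let $\kappa(t)=(1+t)/(1-t)$, which
maps $\D$ conformally onto $\C_+$. For $a,b\in\C_+\cup\{0\}$, not both zero,
put
\[
Q(a,b)=\frac{\sqrt a-\sqrt b}{\sqrt a+\sqrt b},
\]
using the principal square root. The denominator has positive real part, so $Q$
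is continuous, and it is holomorphic on $\C_+\times\C_+$. There $|Q|<1$,
because the angle between $\sqrt a$ and $\sqrt b$ is acute. For $s>0$ and
$t\in\D$ we have
\begin{equation}\label{Q}
\begin{aligned}
Q(sa,sb)&=Q(a,b), &\qquad Q(\kappa(t),\kappa(-t))&=t,\\
Q(a,0)&=1, & Q(0,b)&=-1.
\end{aligned}
\end{equation}
Only the second identity needs a word: since $\kappa(-t)=1/\kappa(t)$, its left
side equals $(\kappa(t)-1)/(\kappa(t)+1)=t$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{The mappings.} For $w\in B_{\ell_\infty}$ write
$w'=(w_1,-w_1,w_2,-w_2,\dots)$. For $k\in\N$ define $x^k=x^k(z,w)\in B_{c_0}$
by
\begin{equation}\label{points}
x^k_n=
\begin{cases}
(1-\frac1k)\,z_n & \text{if } n\le k^2,\\[2pt]
\kappa^{-1}\bigl(4^k\kappa(w'_p)\bigr) & \text{if } n=k^2+p,\ 1\le p\le 2k,\\[2pt]
0 & \text{if } n\ge (k+1)^2,
\end{cases}
\end{equation}
and set
\[
\Phi_z^\eta(w)(f)=\lim_\eta f\bigl(x^k(z,w)\bigr),\qquad f\in\Hinf(B_{c_0}).
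\]
This is a unital homomorphism. It lies in $\pi^{-1}(z)$, because the bounded
sequence $(x^k)$ converges to $z$ coordinatewise, hence weak-star. The mapping
$\Phi_z^\eta$ is analytic by Montel's theorem, since each $x^k$ is holomorphic
in $w$.

\medskip
\textit{The estimate.} For a nonempty set $A\subset\N$ and $p\in\N$, let
\[
L_{A,p}(x)=\sum_{j\in A}2^{-j}\kappa(x_{j^2+p}),\qquad x\in B_{c_0}.
\]
As $|\kappa(t)|\le 2/(1-|t|)$, the series converges uniformly on $rB_{c_0}$ for
each $r<1$. Thus $L_{A,p}$ is holomorphic, with values in $\C_+$.

We evaluate it at $x^k$, for $k\ge p$. If $j<k$ then $j^2+p\le k^2$, and if
$j>k$ then $j^2+p>(k+1)^2$. So for $j\ne k$ we have $|x^k_{j^2+p}|\le1-1/k$,
and therefore $|\kappa(x^k_{j^2+p})|\le2k$. The term with $j=k$, which is
present when $k\in A$, equals $2^k\kappa(w'_p)$. It follows that
\[
\bigl|L_{A,p}(x^k)-\mathbf 1_A(k)\,2^k\kappa(w'_p)\bigr|\le 2k,
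\]
and so
\begin{equation}\label{limit}
\lim_\eta 2^{-k}L_{A,p}(x^k)=
\begin{cases}
\kappa(w'_p) & \text{if } A\in\eta,\\
0 & \text{if } A\notin\eta.
\end{cases}
\end{equation}

\medskip
\textit{The isometry.} By Remark~\ref{quotient}, the function
$G_i=Q(L_{\N,2i-1},L_{\N,2i})$ belongs to the closed unit ball of
$\Hinf(B_{c_0})$. From \eqref{Q}, \eqref{limit} and the continuity of $Q$ we
get
\begin{align*}
\Phi_z^\eta(w)(G_i)
&=\lim_\eta Q\bigl(2^{-k}L_{\N,2i-1}(x^k),\,2^{-k}L_{\N,2i}(x^k)\bigr)\\
&=Q\bigl(\kappa(w_i),\kappa(-w_i)\bigr)=w_i.
\end{align*}
By Lemma~\ref{isometry}, $\Phi_z^\eta$ is a Gleason isometry with image in one
Gleason part.

\medskip
\textit{The separation.} Given $\eta_1\ne\eta_2$, choose $A\in\eta_1$ with
$\N\setminus A\in\eta_2$. The function $E=Q(L_{A,1},L_{\N\setminus A,1})$ also
belongs to the closed unit ball of $\Hinf(B_{c_0})$, and the same computation
gives
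\[
\Phi_z^{\eta_1}(w)(E)=Q(\kappa(w_1),0)=1,\qquad
\Phi_z^{\eta_2}(v)(E)=Q(0,\kappa(v_1))=-1.
\]
Hence $\|\Phi_z^{\eta_1}(w)-\Phi_z^{\eta_2}(v)\|=2$ for all
$w,v\in B_{\ell_\infty}$.
\end{proof}

\begin{remark}
Like the balls of \cite[Rmk.~1.4]{DS}, ours avoid the Gleason part of the
evaluations $\delta_v$, $v\in B_{\ell_\infty}$. Indeed, $f=Q(L_{\N,1},1)$
satisfies $\|f\|\le1$ and $f(0)=Q(1,1)=0$, while
$\Phi_z^\eta(w)(f)=Q(\kappa(w_1),0)=1$. So $\rho(\Phi_z^\eta(w),\delta_0)=1$.
\end{remark}

\section{Balls in the fibers of the vector-valued spectrum}\label{vector}

Let $Y$ be a complex Banach space, and let $\Hinf(B_Y,\ell_\infty)$ be the
space of bounded holomorphic mappings from $B_Y$ to $\ell_\infty$. Following
\cite{DSfibered}, we denote by $\M_\infty(B_{c_0},B_Y)$ the set of nonzero
homomorphisms $\Psi:\Hinf(B_{c_0})\to\Hinf(B_Y)$. The fiber over
$g\in\overline B_{\Hinf(B_Y,\ell_\infty)}$ is
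\[
\F(g)=\{\Psi:\ \pi(\delta_y\circ\Psi)=g(y)\text{ for all }y\in B_Y\},
\]
where $\delta_y$ is evaluation at $y$. The Gleason metric is given by the
operator norm, so that
\begin{equation}\label{sup}
\|\Psi-\Psi'\|=\sup_{y\in B_Y}\|\delta_y\circ\Psi-\delta_y\circ\Psi'\|,
\end{equation}
and the Gleason part of $\Psi$ is $\{\Psi':\|\Psi-\Psi'\|<2\}$.

Each $h\in B_{\Hinf(B_Y,\ell_\infty)}$ defines a composition homomorphism
$C_h(f)=\widetilde f\circ h$. A mapping $h\mapsto\Psi(h)$ of this ball into
$\M_\infty(B_{c_0},B_Y)$ is a \textit{Gleason isometry} if
$\|\Psi(h)-\Psi(h')\|=\|C_h-C_{h'}\|$ for all $h,h'$. It is \textit{analytic}
if $h\mapsto\Psi(h)(f)(y)$ is holomorphic for all $f$ and $y$.

Dimant and Singer obtain their vector-valued theorem by applying the scalar
construction at $z=g(y)$, for each $y$. Their construction involves choices
that depend on $z$, so they first show, by extracting subsequences and rotating
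fibers, that the choices can be made for all $y$ at once
\cite[Lem.~2.2, Lem.~2.3]{DS}. Formula \eqref{points} involves no choices, and
their substitution can be carried out directly. The case $Y=c_0$ of the
following statement is \cite[Th.~2.4]{DS}.

\begin{theorem}\label{main-vector}
Let $Y$ be a complex Banach space and let
$g\in\overline B_{\Hinf(B_Y,\ell_\infty)}$. There are mappings
\[
\Psi_g^\eta:B_{\Hinf(B_Y,\ell_\infty)}\to\F(g),\qquad
\eta\in\beta(\N)\setminus\N,
\]
with the following properties.
\begin{enumerate}
\item Each $\Psi_g^\eta$ is an analytic Gleason isometry.
\item The image of $\Psi_g^\eta$ is contained in one Gleason part, and distinct
ultrafilters $\eta$ give distinct parts.
\end{enumerate}
\end{theorem}

\begin{proof}
For $h\in B_{\Hinf(B_Y,\ell_\infty)}$, $f\in\Hinf(B_{c_0})$ and $y\in B_Y$, put
\[
\Psi_g^\eta(h)(f)(y)=\Phi_{g(y)}^\eta(h(y))(f)
=\lim_\eta f\bigl(x^k(g(y),h(y))\bigr).
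\]
By \eqref{points}, the mapping $y\mapsto x^k(g(y),h(y))$ has finitely many
nonzero coordinates, each of them holomorphic with values in $\D$. Montel's
theorem then gives $\Psi_g^\eta(h)(f)\in\Hinf(B_Y)$. For each $y$,
\[
\delta_y\circ\Psi_g^\eta(h)=\Phi_{g(y)}^\eta(h(y))\in\pi^{-1}(g(y)),
\]
so $\Psi_g^\eta(h)$ is a unital homomorphism and lies in $\F(g)$. The mapping
$\Psi_g^\eta$ is analytic, because $h\mapsto h(y)$ is linear and bounded and
$\Phi_{g(y)}^\eta$ is analytic. By \eqref{sup} and Theorem~\ref{main}(1),
\[
\|\Psi_g^\eta(h)-\Psi_g^\eta(h')\|
=\sup_{y\in B_Y}\|\delta_{h(y)}-\delta_{h'(y)}\|=\|C_h-C_{h'}\|,
\]
which proves (1).

Schwarz's lemma, applied to $(\widetilde f-f(0))/2$ with $\|f\|\le1$, gives
$\|C_h-C_0\|\le2\|h\|<2$. So the image of $\Psi_g^\eta$ lies in the Gleason
part of $\Psi_g^\eta(0)$. Finally, if $\eta_1\ne\eta_2$, then \eqref{sup} and
Theorem~\ref{main}(2) yield
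\[
\|\Psi_g^{\eta_1}(h)-\Psi_g^{\eta_2}(h')\|
\ge\|\Phi_{g(0)}^{\eta_1}(h(0))-\Phi_{g(0)}^{\eta_2}(h'(0))\|=2
\]
for all $h$ and $h'$. This proves (2).
\end{proof}

\end{document}
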